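\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dif}{{\rm d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\GG}{\mathcal G}
\newcommand{\JJ}{\mathcal J}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\bZ}{\mathbf Z}

\begin{document}

\title[Ginzburg--Landau equation with $\alpha$-stable white noise]{Gaussian universality of the stochastic real Ginzburg--Landau equation driven by $\alpha$-stable white noises and applications}
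\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stochastic real Ginzburg--Landau equation on $\T$ and $\T^2$, driven by a L\'evy space-time white noise mollified at scale $\e$. The cubic term absorbs almost all the mass of a large jump. We prove that if the variance of the surviving masses converges, then the solutions converge to the dynamical $\Phi^4$ model with \emph{Gaussian} white noise. For $\alpha$-stable noise, $0<\alpha<2$, the limit is deterministic at every fixed amplitude. It is $\Phi^4_1$ at amplitude $|\log\e|^{1/\alpha-1/2}$ on $\T$, and $\Phi^4_2$ at amplitude $\e^{1-2/\alpha}$ on $\T^2$. As an application, the invariant measures converge to the $\Phi^4$ Gibbs measure.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the stochastic real Ginzburg--Landau equation on the torus $\T^d=\R^d/\mathbb Z^d$, $d\in\{1,2\}$,
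\begin{equation}\label{e:intro}
\dif X-\Delta X\,\dif t-(aX-X^3)\,\dif t=\dif L_t,
\end{equation}
where $a\in\R$ and $L$ is a pure jump L\'evy noise. For $d=1$ and cylindrical $\alpha$-stable noises with decaying Fourier coefficients, Xu \cite{Xu13} constructed the solution and its invariant measure. Wang, Xiong and Xu \cite{WXX17} then proved irreducibility, exponential ergodicity and a moderate deviation principle. These results require spatial regularity of the noise, and they do not identify the invariant measure.

The basic forcing for \eqref{e:intro} is a noise that is independent on disjoint regions of space-time. Here one meets an obstruction. A jump of such a noise is a Dirac mass, and by a theorem of Brezis and Friedman \cite{BF83} the equation $\partial_tw=\Delta w-w^3$ has no solution starting from a Dirac mass, in any dimension. One must therefore mollify the noise at a scale $\e$ and ask what happens as $\e\to0$.

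We answer this question in dimensions one and two. After absorption, a jump of size $r$ leaves an \emph{effective mass} $m_\e(r)$, which is small uniformly in $r$. Let $\nu_\e$ be the L\'evy measure. We prove that if $\int m_\e^2\,\dif\nu_\e\to\theta<\infty$, then the solutions converge to the dynamical $\Phi^4_d$ model driven by Gaussian white noise of variance $\theta$. For $d=2$ the coefficient $a$ has to be renormalised. No moment, symmetry or density is required of $\nu_\e$.

For $\alpha$-stable white noise of fixed amplitude, the noise thus disappears in the limit. A random limit appears when the amplitude diverges at a critical rate, and this limit is Gaussian for every $\alpha\in(0,2)$. The noise itself diverges in that regime, so the Gaussian behaviour is created by the nonlinearity.

As an application we identify the equilibrium. As $\e\to0$ and $t\to\infty$, in any order, the transition probabilities converge to the $\Phi^4_d$ Gibbs measure, uniformly over all initial states.

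In the proof, we solve the nonlinear equation for each jump separately and cut this solution into a short-lived core and a tail. The sum of the tails takes the place of the Ornstein--Uhlenbeck process in the decomposition of Da Prato and Debussche \cite{DPD03}. For $d=2$ the cores cannot be treated perturbatively, and their linear response enters the renormalisation constant. This resembles the ``strange term'' of Cioranescu and Murat \cite{CM82}. We obtain an approximate solution whose error is small only in $L^1$, and we turn it into exact sub- and supersolutions.

We end with the closest earlier work. Heat equations with L\'evy white noise and Lipschitz coefficients are studied in \cite{Ch17,CDH19}, and polynomial drifts with jump noise in \cite{BHR18}. Chong and Delerue \cite{CD20} obtained Gaussian limits for Lipschitz equations under a Lindeberg-type condition on the noise itself. Convergence to $\Phi^4$ dynamics is known for the Ising--Kac model \cite{MW17b}, for Gaussian noise \cite{HX18}, and for non-Gaussian noise with finite moments \cite{SX18}. Hairer, Ryser and Weber \cite{HRW12} proved a triviality theorem for Gaussian white noise on $\T^2$, which is caused by the divergence of the Wick constant. The logarithmic loss of mass for $d=1$ goes back to Gmira and V\'eron \cite{GV84}; we need a version that is uniform in the initial mass. To our knowledge, neither triviality nor a Gaussian limit was known for \eqref{e:intro} with $\alpha$-stable white noise.

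Section 2 contains the setting and the main theorems. Section 3 treats a single jump, and Section 4 the deterministic remainder equation. In Section 5 we prove the convergence of the Wick powers of the tails. The main theorems are proved in Section 6.

\section{Stochastic real Ginzburg--Landau equations with L\'evy white noise}

Let $P_t=e^{t\Delta}$ be the heat semigroup on $\T^d$ and $p_t$ its kernel. We write $\|\cdot\|_p$ for the $L^p(\T^d)$ norm, $H^s$ for the Sobolev spaces, and $|x|$ for the distance from $x\in\T^d$ to $0$. Let $\CC^{1/2}$ be the H\"older space, and let $\CC^{-1/10}$ be the closure of the smooth functions in $B^{-1/10}_{\infty,\infty}$. Throughout,
$$\la=\log(1/\e).$$

Fix a smooth function $\rho\ge0$ on $\R^d$, supported in the unit ball, with integral one. Put $\rho_\e=\e^{-d}\rho(\cdot/\e)$. For $r\in\R$, let $w=w^r$ solve
\begin{equation}\label{e:w}
\partial_tw=\Delta w-w^3,\qquad w(0)=r\rho_\e\qquad\text{on }\T^d,
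\end{equation}
and define
$$m_\e(r,t)=\int_{\T^d}w^r(t,x)\,\dif x,\qquad m_\e(r)=m_\e(r,1).$$
By Lemma \ref{l:point} below, $m_\e$ is odd and bounded, and $m_\e(r)=r+O(r^3)$ for fixed $\e$.

Let $\nu_\e$ be a L\'evy measure on $\R\setminus\{0\}$. Let $i=(t_i,x_i,r_i)$ run over the points of a Poisson process on $\R_+\times\T^d\times\R$ with intensity $\Lambda=\dif t\,\dif x\,\nu_\e(\dif r)$. The mollified L\'evy white noise is
$$
L^\e_t=\lim_{\delta\to0}\Big(\sum_{t_i\le t,\ |r_i|>\delta}r_i\rho_\e(\cdot-x_i)-t\int_{|r|>\delta}m_\e(r)\,\nu_\e(\dif r)\Big).
$$
It is a L\'evy process in every $H^s$. The centring term vanishes when $\nu_\e$ is symmetric. We study
\begin{equation}\label{e:X}
\dif X=(\Delta X+a_\e X-X^3)\,\dif t+\dif L^\e_t,\qquad X_0=\varphi\in C(\T^d).
\end{equation}
Subtracting $L^\e$ and using the maximum principle, one obtains a unique global solution $X^{\e,\varphi}$. We denote its transition probability by $P^\e_t(\varphi,\cdot)$. Since $u^2+uv+v^2\ge(u-v)^2/4$, comparison with the equation $h'=|a_\e|h-h^3/4$ gives
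\begin{equation}\label{e:cdi}
\|X^{\e,\varphi}_t-X^{\e,0}_t\|_\infty\le C\big(t^{-1/2}+|a_\e|^{1/2}\big)\qquad\text{for all }\varphi .
\end{equation}
By \eqref{e:cdi} and parabolic smoothing, the measures $P_1^\e(\varphi,\cdot)$, $\varphi\in C(\T^d)$, are tight. Hence \eqref{e:X} has an invariant probability measure.

For $d=2$, let $\psi$ solve $\partial_t\psi=\Delta\psi-3(w^r)^2\psi$ with $\psi(0)=1$, and put
$$\beta_\e(r)=3\int_0^1\!\!\int_{\T^2}(w^r)^2\psi\,\dif x\,\dif t=1-\int_{\T^2}\psi(1,x)\,\dif x\in[0,1].$$
We make the following assumptions as $\e\to0$.
\begin{itemize}
\item[(A1)] $\theta_\e:=\int m_\e^2\,\dif\nu_\e\to\theta\in[0,\infty)$.
\item[(A2)] $\nu_\e(|r|>\e^{-N})\to0$ for some $N>0$.
\item[(A3)] $a_\e=a+o(1)$ if $d=1$, and $a_\e=a+\int\beta_\e\,\dif\nu_\e+o(1)$ if $d=2$.
\end{itemize}
We shall see that the integral in (A3) is $O(\la)$.

We now describe the limit. For a triple $\bZ=(Z_1,Z_2,Z_3)$ in $\MM_T:=L^{20}(0,T;\CC^{-1/10})^3$, consider the \emph{remainder equation}
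\begin{equation}\label{e:Y}
\partial_tY=\Delta Y-Y^3-3Y^2Z_1-3YZ_2-Z_3 .
\end{equation}
Its solution map is constructed in Lemma \ref{l:Y}. Let $W$ be a cylindrical Wiener process on $L^2(\T^d)$. For $s\ge0$ set
$$O^s_t=\sqrt\theta\int_0^{(t-s)\vee0}P_{t-u}\,\dif W_u,\qquad O=O^0.$$
The Wick power ${:}O^n{:}$ is the limit, as $s\to0$, of the $n$-th Hermite polynomial of $O^s_t$ with variance $\E(O^s_t)^2$. This limit exists in probability in $L^{40}(0,T;\CC^{-1/10})$; see \cite{DPD03,MW17a}. Put
\begin{equation}\label{e:O}
\gamma(t)=3\theta\int_{d-1}^tp_{2u}(0)\,\dif u-a,\qquad
\mathbf O=\big(O,\ {:}O^2{:}+\gamma/3,\ {:}O^3{:}+\gamma O\big).
\end{equation}
The \emph{dynamical $\Phi^4_d$ model} started from $\varphi\in\CC^{1/2}$ is $\Phi=O+Y$, where $Y$ solves \eqref{e:Y} with $\bZ=\mathbf O$ and $Y_0=\varphi$. For $d=1$ it is the usual solution of
$$\dif\Phi=(\Delta\Phi+a\Phi-\Phi^3)\,\dif t+\sqrt\theta\,\dif W .$$
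For $d=2$ it is the Wick renormalised solution of this equation. The conventions in the references differ from ours by a finite shift of $a$. If $\theta=0$, then $\Phi$ solves the deterministic equation. We use the following known facts.

\begin{theorem}[\cite{Ce01,DPZ96} for $d=1$; \cite{RZZ17,TW18} for $d=2$]\label{t:known}
The model $\Phi$ extends to a Markov process on $C(\T)$ if $d=1$, and on $\CC^{-1/10}$ if $d=2$. If $Y$ solves \eqref{e:Y} with $\bZ=\mathbf O$ for $t\ge1$, with $Y_1=f\in\CC^{1/2}$, then $O+Y$ is this process started at time $1$ from $O_1+f$.

If $\theta>0$, the process has a unique invariant probability measure $\Pi$, and its law converges weakly to $\Pi$ from every initial state. The measure $\Pi$ is the $\Phi^4_d$ Gibbs measure, with formal density
$$\exp\Big(-\frac2\theta\int_{\T^d}\Big(\frac12|\nabla\varphi|^2-\frac a2\varphi^2+\frac14\varphi^4\Big)\dif x\Big),$$
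Wick renormalised if $d=2$.
\end{theorem}

Here is our main result.

\begin{theorem}\label{t:main}
Let $d\in\{1,2\}$ and assume {\rm(A1)--(A3)}. For every $\varphi\in\CC^{1/2}$ and all $T_1,\dots,T_l>0$,
$$(X^{\e,\varphi}_{T_1},\dots,X^{\e,\varphi}_{T_l})\longrightarrow(\Phi_{T_1},\dots,\Phi_{T_l})\quad\text{in law in }(H^{-2})^l .$$
\end{theorem}

The second theorem concerns long times. For probability measures $\Pi',\Pi''$ on $H^{-2}$, let $\mathbf d(\Pi',\Pi'')$ be the supremum of $|\Pi'(F)-\Pi''(F)|$ over all $1$-Lipschitz functions $F$ with $|F|\le1$.

\begin{theorem}\label{t:erg}
Assume {\rm(A1)--(A3)} with $\theta>0$. Then
$$\lim_{\e\to0,\ t\to\infty}\ \sup_{\varphi\in C(\T^d)}\mathbf d\big(P^\e_t(\varphi,\cdot),\Pi\big)=0 .$$
In particular, any invariant probability measures $\Pi_\e$ of \eqref{e:X} converge weakly to $\Pi$ on $H^{-2}$.
\end{theorem}

To state the consequences for stable noise, let $V_\zeta$ solve $\partial_tV=\Delta V-V^3$ on $\R^d$ with $V(0)=\zeta\rho$. For $d=2$, put $\bar m(\zeta)=\lim_{t\to\infty}\int_{\R^2}V_\zeta(t,x)\,\dif x$.

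\begin{corollary}\label{c:stable}
Let $0<\alpha<2$, $\sigma>0$ and $\nu_\e(\dif r)=\sigma_\e^\alpha|r|^{-1-\alpha}\dif r$.
\begin{itemize}
\item[(a)] If $\sigma_\e=\sigma$, $a_\e=a$ and $\varphi\in\CC^{1/2}$, then $X^{\e,\varphi}_t$ converges in probability in $H^{-2}$ to the solution of $\partial_tX=\Delta X+aX-X^3$, $X_0=\varphi$. For $d=1$, the same is true for every symmetric L\'evy measure that does not depend on $\e$.
\item[(b)] If $d=1$, $\sigma_\e=\sigma|\log\e|^{1/\alpha-1/2}$ and $a_\e=a$, then Theorems \ref{t:main} and \ref{t:erg} hold with
$$\theta=\sigma^\alpha\,\frac{\pi(\sqrt3\,\pi)^{1-\alpha/2}}{\sin(\pi\alpha/2)} .$$
\item[(c)] If $d=2$, $\sigma_\e=\sigma\e^{1-2/\alpha}$ and $a_\e$ satisfies {\rm(A3)}, then they hold with
$$\theta=\sigma^\alpha\int_\R\bar m(\zeta)^2|\zeta|^{-1-\alpha}\,\dif\zeta\in(0,\infty).$$
\end{itemize}
\end{corollary}

\begin{remark}
In (b) the limit does not depend on the mollifier. We do not treat the regime $\theta_\e\to\infty$, nor dimension three. For $d=3$ we expect $\Phi^4_3$ as the limit, but our $L^1$ error estimate fails there.
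\end{remark}

\section{Absorption of a single jump}

From now on $T\ge1$ is fixed and $\e$ is small. Constants $C$ may depend on $T,\rho,a,N,\theta$, but not on $\e$ or $r$. The solution $w^r$ is odd and increasing in $r$, so we take $r>0$ in the proofs.

\subsection{Pointwise bounds}
Put $\Gamma_t=p_{2(t+\e^2)}$ and $n_t=\min\{|r|,\ \e^{d-1}(1+\e t^{-1/2})\}$.

\begin{lemma}\label{l:point}
For all $r$ and $t>0$, we have $|w(t)|\le(2t)^{-1/2}$ and $|w(t)|\le Cn_t\Gamma_t$.
\end{lemma}

\begin{proof}
The first bound holds because $(2t)^{-1/2}$ is a solution. Let $\zeta=r\e^{1-d}$ and $\tilde w(t,x)=\e^{-1}V_\zeta(t/\e^2,x/\e)$. A sum of nonnegative solutions is a supersolution, so
\begin{equation}\label{e:per}
\tilde w(t,x)\le w(t,x)\le\sum_{k\in\mathbb Z^d}\tilde w(t,x+k).
\end{equation}
We bound $V=V_\zeta$ by a Keller--Osserman barrier. For a unit vector $e$, the function $\sqrt2/(x\cdot e-1)$ is a stationary solution on $\{x\cdot e>1\}$, where $V(0)=0$. Hence $V\le\sqrt2$ on $\{x\cdot e=2\}$. Comparison with the heat equation on $\{x\cdot e>2\}$ gives $V(t,x)\le\sqrt2\,e^{-(|x|-2)^2/4}$ for $|x|\ge2$ and $t\le1$.

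We also have $V\le(2t)^{-1/2}$ and $V\le\zeta e^{t\Delta}\rho$. Therefore
$$V(t,x)\le C\min\{\zeta,t^{-1/2}\}\,e^{-|x|^2/8},\qquad t\le1 .$$
For $t\ge1$ we use $V(t)\le e^{(t-1)\Delta}V(1)$. Altogether, $V(t)$ is at most $C\min\{\zeta,1+t^{-1/2}\}$ times the heat kernel of $\R^d$ at time $2(t+1)$. Now apply \eqref{e:per}.
\end{proof}

\subsection{The effective mass in dimension one}

\begin{lemma}\label{l:mass}
Let $d=1$. Uniformly in $r\ne0$,
\begin{equation}\label{e:mass}
m_\e(r)^{-2}=r^{-2}+(1+o(1))\frac{\la}{\sqrt3\,\pi}.
\end{equation}
Moreover, $|m_\e(r,t)|\le C\la^{-1/2}$ for $t\ge\e$, and $\int|x|^2|w(t)|\,\dif x\le Ct\,|m_\e(r,t)|$ for $\e^2\le t\le1$.
\end{lemma}

\begin{proof}
Write $m(t)=m_\e(r,t)$, so that $m'=-\int w^3$.

\emph{Step 1. Short times.} Let $R\ge1$. By Lemma \ref{l:point}, $0\le r-m(R\e^2)\le Cr^3\log(1+R)$. Using this for small $r$, and monotonicity in $r$ otherwise, we get
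\begin{equation}\label{e:short}
m(R\e^2)^{-2}=r^{-2}+O_R(1).
\end{equation}

\emph{Step 2. Concentration.} Let $v(t)=m(t)^{-1}\int\sin^2(\pi x)\,w(t,x)\,\dif x$. By Lemma \ref{l:point} and \eqref{e:short}, $v(\e^2)\le C\e^2$. The equation for $w$ gives
$$v'\le2\pi^2+\|w\|_\infty^2\,v\le2\pi^2+\frac v{2t}.$$
Thus $v(t)\le Ct$ for $t\ge\e^2$, which is the last assertion. Half of the mass then lies in $\{|x|\le C\sqrt t\}$, and H\"older's inequality gives $\int w^3\ge m^3/(Ct)$. Hence $(m^{-2})'\ge1/(Ct)$, and
\begin{equation}\label{e:logdec}
m(t)^2\le C/\log(t/\e^2),\qquad\e^2<t\le1.
\end{equation}
This proves the second assertion.

\emph{Step 3. The constant.} We have $\|w(t)\|_\infty\le Cm(t/2)t^{-1/2}$, so $-(\log m)'\le Cm(t/2)^2/t$. By \eqref{e:logdec}, for fixed $R\ge2$ we have $m(t/R)/m(t)\to1$ as $t/\e^2\to\infty$, uniformly in $r$ and $t\le1$.

Put $s=t/R$. Since $0\le w(t)\le P_{t-s}w(s)$, Step 2 gives
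$$\|w(t)-m(t)p_t\|_1\le2\big(m(s)-m(t)\big)+CR^{-1/2}m(s).$$
As $R$ is arbitrary, the left side is $o(m(t))$ when $t/\e^2\to\infty$. Both $w(t)$ and $m(t)p_t$ are then bounded by $Cm(t)t^{-1/2}$. Therefore
$$t\,(m^{-2})'=2t\,m^{-3}\int w^3=2t\int p_t^3+o(1).$$
The function $2t\int p_t^3$ is bounded on $(0,1]$ and tends to $1/(2\sqrt3\,\pi)$ as $t\to0$. Integrate from $R\e^2$ to $1$, use \eqref{e:short}, and let $R\to\infty$.
\end{proof}

\subsection{Cores and tails}
Define
$$
\mu_*=\begin{cases}\la^{-1/2},&d=1,\\ \e,&d=2,\end{cases}\qquad
A=\begin{cases}1,&d=1,\\ \la^{30},&d=2,\end{cases}\qquad
\mu=|r|\wedge\mu_*,\qquad\tau=(\mu/A)^{2/d}.
$$
The \emph{core} of $w$ is $y(t)=w(t)\one_{\{t\le\tau\}}$, and its \emph{tail} is $z(t)=w(t)\one_{\{t>\tau\}}$.

\begin{lemma}\label{l:spike}
The following estimates hold uniformly in $r$ and $t\le T$. In {\rm(d)} and {\rm(e)} we assume $|r|\le\e^{-N}$.
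\begin{itemize}
\item[(a)] $\mu/C\le|m_\e(r)|\le C\mu$, $\ \|z(t)\|_1\le C\mu$, and $\|z(t)\|_\infty\le C\min\{A,\mu(t+\e^2)^{-d/2}\}$.
\item[(b)] For fixed $s>0$, $\ \sup_{s\le t\le T}\|w(t)-m_\e(r)p_t\|_\infty=o(1)\mu$.
\item[(c)] $\int_0^T|m_\e(r,t)\one_{\{t>\tau\}}-m_\e(r)|\,\dif t\le C\mu\tau+C\la^{d-1}\mu^3$.
\item[(d)] If $d=1$, then $\iint(|y|+y^2)\,\dif x\,\dif t\le C\mu^3$.
\item[(e)] If $d=2$, then $\iint|y|\,\dif x\,\dif t\le C\mu^2/A$,
$$\int_0^T\frac{n_t^2+\mu n_t}{t+\e^2}\,\dif t\le C\la\mu^2,\qquad\text{and}\qquad\int_0^tP_{t-s}\big(w(s)^2\big)\dif s\le C\la\mu^2\Gamma_t .$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $r\le\mu_*$, the upper bounds follow from $w\le Cr\Gamma_t$. Let $r>\mu_*$. For $d=2$ we have $\tau\ge\e^2$, so $n_t\le2\e$ for $t>\tau$. For $d=1$ we have $\tau=1/\la$, and we use Lemma \ref{l:mass} together with $\|w(t)\|_\infty\le Cm_\e(r,t/2)t^{-1/2}$. The lower bound for $d=1$ is \eqref{e:mass}. For $d=2$ it follows from $m_\e(r)\ge r-Cr^3\e^{-2}$ and monotonicity in $r$.

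(b) Note that $\tau\le1/\la$. By (a),
\begin{equation}\label{e:loss}
|\partial_tm_\e(r,t)|=\|w(t)\|_3^3\le C\mu^3(t+\e^2)^{-d},\qquad t>\tau .
\end{equation}
The integral of the right side over $[1/\la,T]$ is $o(1)\mu$. Also $\|w(t)\|_\infty^3\le C_s\mu^3$ for $t\ge s/2$. By Duhamel's formula,
$$\|w(t)-P_{t-1/\la}w(1/\la)\|_\infty=o(1)\mu,\qquad t\ge s.$$
The function $w(1/\la)$ has mass $m_\e(r)+o(1)\mu$. By Lemmas \ref{l:point} and \ref{l:mass}, $\int|x|w(1/\la)\,\dif x\le C\mu\la^{-1/2}$. This gives (b).

(c) Integrate \eqref{e:loss} twice.

(d) For $t\ge2\e$ we have $\|w(t)\|_1\le C\mu$ and $\|w(t)\|_\infty\le C\mu t^{-1/2}$. If $r\le\mu_*$, these bounds hold for all $t$. They contribute at most $C\mu\tau+C\mu^2\sqrt\tau\le C\mu^3$. If $r>\mu_*$, the times $t\le2\e$ contribute at most $C(\sqrt\e+\e\la)\le\mu^3$, by Lemma \ref{l:point} and $r\le\e^{-N}$.

(e) We have $\int_0^\tau n_t\,\dif t\le C\mu\tau=C\mu^2/A$. The second bound is a direct computation, in which $r\le\e^{-N}$ is used for $t\le\e^2$. For the third, note that $w(s)^2\le Cn_s^2(s+\e^2)^{-1}\Gamma_s$ and $P_{t-s}\Gamma_s=p_{t+s+2\e^2}\le C\Gamma_t$.
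\end{proof}

In particular $\int\mu^2\,\dif\nu_\e\le C\theta_\e$. For $d=2$ we also get
\begin{equation}\label{e:beta}
\int\beta_\e\,\dif\nu_\e\le C\la\theta_\e+\nu_\e(|r|>\e^{-N}).
\end{equation}
Thus $|a_\e|\le C\la^{d-1}$ in both dimensions.

\section{The deterministic remainder equation}

Call $\bZ\in\MM_T$ \emph{bounded} if its components belong to $L^\infty([0,T]\times\T^d)$. Bounded triples are dense in $\MM_T$. For them, \eqref{e:Y} has global solutions and obeys the comparison principle. Estimates like (a) below are known for other norms on $\bZ$; see \cite{TW18}, and \cite{MoW20} for a proof based on the maximum principle.

\begin{lemma}\label{l:Y}
Let $\bZ$ be bounded with $\|\bZ\|_{\MM_T}\le M$, where $M\ge1$. Let $Y$ solve \eqref{e:Y} with $Y_0=f\in\CC^{1/2}$. Then
\begin{itemize}
\item[(a)] $\|Y_t\|_\infty\le C_M\big(1+\min\{\|f\|_\infty,t^{-1/2}\}\big)$;
\item[(b)] $|Y(t,x)-Y(t',x')|\le C_M(1+\|f\|_{\CC^{1/2}})^4\big(|t-t'|^{1/4}+|x-x'|^{1/2}\big)$;
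\item[(c)] for fixed $f$, the map $\bZ\mapsto Y\in C([0,T]\times\T^d)$ is Lipschitz on balls of $\MM_T$, and hence extends continuously to $\MM_T$.
\end{itemize}
The same holds for any other initial time.
\end{lemma}

\begin{proof}
Write $F=3Y^2Z_1+3YZ_2+Z_3$. We use the standard estimates
\begin{gather*}
\|uv\|_{\CC^{-1/10}}\le C\|u\|_{\CC^{1/2}}\|v\|_{\CC^{-1/10}},\\
\|P_tv\|_\infty\le Ct^{-1/20}\|v\|_{\CC^{-1/10}},\qquad\|P_tv\|_{\CC^{1/2}}\le Ct^{-3/10}\|v\|_{\CC^{-1/10}} .
\end{gather*}

(a) Start \eqref{e:Y} at a time $t_0$ from a constant $h\ge1$, and consider $t_0\le t\le t_0+bh^{-2}$ with $b\in(0,1)$. Put $\|u\|_{(h)}=\|u\|_\infty+h^{-1/2}[u]_{1/2}$, where $[\,\cdot\,]_{1/2}$ is the H\"older seminorm. As long as $\|Y-h\|_{(h)}\le h/4$, we have $\|Y^2\|_{\CC^{1/2}}\le Ch^{5/2}$. H\"older's inequality in time then gives
$$\Big\|\int_{t_0}^tP_{t-s}F_s\,\dif s\Big\|_{(h)}\le CMh^{7/10},\qquad\Big\|\int_{t_0}^tP_{t-s}Y_s^3\,\dif s\Big\|_{(h)}\le Cb^{3/4}h .$$
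Choose $b$ with $Cb^{3/4}\le1/16$. Then choose $h_0=h_0(M)$ with $CMh^{7/10}\le bh/12$ for $h\ge h_0$. For such $h$, continuity shows that $\|Y-h\|_{(h)}\le h/4$ on the whole interval. At its end,
$$Y\le h-(3/4)^3bh+bh/12\le(1-b/4)h .$$
By comparison, a solution that is at most $h\ge h_0$ at time $t_0$ stays below $5h/4$, and is at most $(1-b/4)h$ at time $t_0+bh^{-2}$. Iterating, it descends from any level to a level $h\ge h_0$ within time $Ch^{-2}$, and stays below $5h/4$ afterwards. The same argument applies to $-Y$.

(b) Let $H=1+\sup_t\|Y_t\|_\infty$ and $H'=\sup_t\|Y_t\|_{\CC^{1/2}}<\infty$. For $L\ge1$, write Duhamel's formula with the semigroup $e^{-Lt}P_t$ and the extra source $LY$. Since $\|Y^2\|_{\CC^{1/2}}\le CHH'$, we get
$$H'\le C\|f\|_{\CC^{1/2}}+CL^{1/4}H+CH^3+CML^{-13/20}H(H'+1).$$
The choice $L^{13/20}=2CMH$ and (a) give $H'\le C_M(1+\|f\|_{\CC^{1/2}})^3$. Duhamel's formula between $t'$ and $t$ then gives
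$$\|Y_t-Y_{t'}\|_\infty\le C_M|t-t'|^{1/4}\big(H^3+H(H'+1)\big).$$

(c) Let $D$ be the difference of the solutions for $\bZ$ and $\bZ'$. Write $|\bZ_s|$ for the norm in $(\CC^{-1/10})^3$. By (a), (b) and H\"older's inequality,
$$\|D_t\|_{\CC^{1/2}}^{20}\le C_{M,f}\int_0^t(1+|\bZ_s|)^{20}\|D_s\|_{\CC^{1/2}}^{20}\,\dif s+C_{M,f}\|\bZ-\bZ'\|_{\MM_T}^{20}.$$
Gronwall's lemma completes the proof.
\end{proof}

\section{Wick powers of the tails}

\subsection{Reduction to finitely many jumps}\label{s:red}
First remove from $L^\e$ the jumps with $|r|>\e^{-N}$, but keep their centring term, which we call $\eta_\e$. By (A2), this changes the noise on $[0,T]$ only on an event of probability $o(1)$. The functions $m_\e$ and $\beta_\e$ are uniformly bounded. Hence $\eta_\e\to0$, and (A1) and (A3) remain true for the truncated measure.

Next remove the jumps with $|r|\le\delta$, together with their centring term. By Doob's inequality, the resulting change $v$ in the noise satisfies
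$$\kappa:=\sup_{t\le T}\big(\|v_t\|_\infty+\|\Delta v_t\|_\infty\big)\to0$$
in probability as $\delta\to0$, for fixed $\e$. If $X$ solves the original equation, then $X+v\pm\kappa e^{(1+2|a_\e|)t}$ are a supersolution and a subsolution of the new one. So we can choose $\delta=\delta(\e)$ such that (A1) and (A3) persist, and the solution changes by $o(1)$ in probability, uniformly in $t\le T$, $x$ and $\varphi$.

We may therefore assume that $\nu_\e$ is finite and supported in $\{|r|\le\e^{-N}\}$, and that
\begin{equation}\label{e:red}
(\partial_t-\Delta)X-a_\e X+X^3=\Xi:=\sum_ir_i\rho_\e(\cdot-x_i)\,\delta_{t_i}-\int m_\e\,\dif\nu_\e-\eta_\e,\qquad\eta_\e\to0.
\end{equation}
All sums below are finite, and all fields are bounded for fixed $\e$.

\subsection{The tail field and the response of the cores}
Put $w_i(t,x)=w^{r_i}(t-t_i,x-x_i)\one_{\{t\ge t_i\}}$, and define $y_i,z_i,\mu_i,\tau_i$ accordingly. Let
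$$\bar z(t)=\int z_i(t,x)\,\Lambda(\dif i),\qquad Z=\sum_iz_i-\bar z,\qquad S_n=\sum_iz_i^n .$$

Let $d=2$. For a bounded space-time function $f$, let $\mathcal K_if$ be the solution $u$ of
$$(\partial_t-\Delta)u=3y_i^2(f-u),\qquad u=0\ \text{ for }t\le t_i .$$
The operator $\mathcal K_i$ is positive, and $\mathcal K_i1\le1$. For $f\ge0$ we have $\mathcal K_if(t)\le\int_0^tP_{t-s}(3y_i^2f)(s)\,\dif s$. It depends only on the values of $f$ during the life of the core, so $\mathcal K_iz_i=0$.

Let $\chi$ be equal to $1$ on $[0,1]$, to $2-u$ for $u\in[1,2]$, and to $0$ on $[2,\infty)$. Define
$$\GG_if=\chi\Big(\frac{t-t_i}{\tau_i}\Big)\mathcal K_if,\qquad\JJ_if=\tau_i^{-1}\one_{\{\tau_i<t-t_i<2\tau_i\}}\mathcal K_if,\qquad g_i=\GG_i1,\qquad k_i=\JJ_i1 .$$
Then
\begin{equation}\label{e:G}
(\partial_t-\Delta)\GG_if=3y_i^2(f-\GG_if)-\JJ_if ,
\end{equation}
and Lemma \ref{l:spike}(e) gives
\begin{equation}\label{e:gk}
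g_i+\tau_ik_i\le C\la\mu_i^2\,\Gamma_{t-t_i}(x-x_i)\,\one_{\{0\le t-t_i\le2\tau_i\}} .
\end{equation}
For $d=1$ we set $\GG_i=\JJ_i=0$. In both dimensions, define
\begin{equation}\label{e:model}
\bZ^\e=\Big(Z,\ \ Z^2+\frac13\Big(\sum_ik_i-a_\e\Big),\ \ Z^3-S_3+\sum_i\JJ_iZ-a_\e Z+\eta_\e\Big).
\end{equation}

\begin{proposition}\label{p:model}
For $T_1,\dots,T_l\le T$, the vector $(\bZ^\e,Z_{T_1},\dots,Z_{T_l})$ converges in law to $(\mathbf O,O_{T_1},\dots,O_{T_l})$ in $\MM_T\times(H^{-2})^l$.
\end{proposition}

We use the Mecke formula and the isometry for multiple compensated Poisson integrals $I_n$; see \cite{LP18}. We also use Rosenthal's inequality in the form
\begin{equation}\label{e:ros}
\|I_1(f)\|_{L^p(\Omega)}\le C_p\big(\|f\|_{L^2(\Lambda)}+\|f\|_\infty\big).
\end{equation}
The letter $B$ stands for a varying quantity that is at most $C$ if $d=1$, and at most $C\la^C$ if $d=2$. Thus $B\mu_*^\kappa\to0$ for every $\kappa>0$. By Lemma \ref{l:spike}(a) and \eqref{e:ros},
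\begin{equation}\label{e:Zmom}
\E Z(t,x)^2\le C\la^{d-1},\qquad\|Z(t,x)\|_{L^p(\Omega)}\le C_pB .
\end{equation}
The next lemma reduces the proposition to computations of second moments.

\begin{lemma}\label{l:int}
Let $F$ be a random field with $\E\|F_t\|_{H^{-6}}^2\le\delta$ and $\|F(t,x)\|_{L^{80}(\Omega)}\le b$ for all $t,x$, where $b\ge1$. Then
$$\E\|F\|^{40}_{L^{40}(0,T;\CC^{-1/10})}\le C\delta^{1/10}b^{40}.$$
\end{lemma}

\begin{proof}
By Bernstein's inequality, the $j$-th Littlewood--Paley block of $F_t$ is bounded by both $C2^{7j}\|F_t\|_{H^{-6}}$ and $C2^{j/20}\|F_t\|_{40}$. Hence
$$\|F_t\|_{\CC^{-1/10}}\le C\|F_t\|_{H^{-6}}^{1/200}\|F_t\|_{40}^{199/200}.$$
Raise this to the power $40$ and apply H\"older's inequality with exponents $10$ and $10/9$.
\end{proof}

\subsection{Proof of Proposition \ref{p:model}}
For $s\ge0$, put $z_i^s=z_i\one_{\{t-t_i>s\}}$, and define $Z^s$ and $S_n^s$ with $z_i^s$ in place of $z_i$. The multiple integrals $D_n^s=I_n\big(z^s(t,x)^{\otimes n}\big)$ are
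$$D_1^s=Z^s,\qquad D_2^s=(Z^s)^2-S_2^s,\qquad D_3^s=(Z^s)^3-3S_2^sZ^s+2S_3^s .$$

\emph{Step 1. Recent jumps contribute little.} Let $0<s\le1$ and $\ell=(2+|\log s|)^{30}$. Suppose that $s'=s/2$, or that $s'=0$ and $s\le\e^2$. Lemma \ref{l:spike}(a) gives
$$|z_i^{s'}|\le C\ell,\qquad\int z_i^{s'}(t,x)^2\,\Lambda(\dif i)\le C\ell .$$
For $d=2$, the first bound follows from $\e/s\le1$ if $s\ge\e$, and from $A\le\ell$ if $s<\e$. By \eqref{e:ros}, the variables $D_n^s(t,x)$ and $D_n^{s'}(t,x)$ have $L^{80}(\Omega)$ norms at most $C\ell^3$.

Fix $t$, and put $Q_s(x-x')=\int z_i^s(t,x)z_i^s(t,x')\,\Lambda(\dif i)$. The covariance function of $D_n^{s'}-D_n^s$ is $n!\,(Q_{s'}^n-Q_s^n)$. We have $0\le Q_s\le Q_{s'}\le C\ell$ and
$$\|Q_{s'}-Q_s\|_1\le\int\nu_\e(\dif r)\int_{s'}^s\|z(u)\|_1^2\,\dif u\le Cs .$$
Hence each Fourier coefficient of $D_n^{s'}-D_n^s$ has second moment at most $Cs\ell^2$. Apply Lemma \ref{l:int} and sum over dyadic scales. This gives, uniformly in $\e$,
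\begin{equation}\label{e:young}
\E\|D_n^0-D_n^s\|^{40}_{L^{40}(0,T;\CC^{-1/10})}\le Cs^{1/20},\qquad\E\|Z_t-Z_t^s\|_{H^{-2}}^2\le Cs .
\end{equation}

\emph{Step 2. The central limit theorem.} Fix $s>0$. By Lemma \ref{l:spike}(b), $Z^s(t,x)$ differs by $o(1)$ in $L^2(\Omega)$, uniformly in $t$ and $x$, from the compensated sum of the functions
$$m_\e(r_i)\,p_{t-t_i}(x-x_i)\,\one_{\{t-t_i>s\}} .$$
Regard this sum, together with its values at $T_1,\dots,T_l$, as a random element of $L^2([0,T]\times\T^d)\times L^2(\T^d)^l$. Its covariance operator is $\theta_\e$ times a fixed trace class operator, so its laws are tight. Its summands have norm at most $C_s\mu_*\to0$. By the L\'evy--Khintchine formula, it converges in law to $(O^s,O^s_{T_1},\dots,O^s_{T_l})$.

Since $|z_i^s|\le C_s\mu_*$, all moments of $Z^s(t,x)$ are bounded uniformly in $\e$. Hence $Z^s\to O^s$ in law in every $L^p([0,T]\times\T^d)$, $p<\infty$. By \eqref{e:ros} and Lemma \ref{l:spike}(b), we also have $S_2^s\to\E(O^s_t)^2$ and $S_3^s\to0$ in every $L^p$.

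Now let $s\to0$, using \eqref{e:young} and \cite[Theorem 3.2]{Bi99}. We obtain
\begin{equation}\label{e:wick}
(D_1^0,D_2^0,D_3^0)\to(O,{:}O^2{:},{:}O^3{:})\quad\text{in law in }L^{40}(0,T;\CC^{-1/10})^3,
\end{equation}
jointly with $Z_{T_j}\to O_{T_j}$ in $H^{-2}$.

\emph{Step 3. The diagonal terms.} Define the positive operators $\HH_if=3z_i^2f+\JJ_if$, and put $b_\e(t)=\int\HH_i1(t,x)\,\Lambda(\dif i)$. Lemma \ref{l:spike}(a) and \eqref{e:gk} give
$$b_\e\le C\la^{d-1},\qquad\|\HH_i1(t)\|_\infty\le B,\qquad\|\HH_i1(t)\|_1\le B\mu_* .$$
Therefore $\int\|\HH_i1(t)\|_1^2\,\Lambda(\dif i)\le B\mu_*$. Since $\JJ_iz_i=0$, we can rewrite \eqref{e:model} as
\begin{equation}\label{e:model2}
\bZ^\e=\Big(D^0_1,\ \ D_2^0+\tfrac13(F_2+b_\e-a_\e),\ \ D_3^0+F_3+(b_\e-a_\e)D^0_1+\eta_\e\Big),
\end{equation}
where
$$F_2=\sum_i\HH_i1-b_\e,\qquad F_3=\sum_i\HH_i(Z-z_i)-b_\e Z .$$
We claim that $F_2,F_3\to0$ in probability in $L^{40}(0,T;\CC^{-1/10})$. By Lemma \ref{l:int}, it is enough to show that their pointwise $L^{80}(\Omega)$ norms are at most $B$, and that $\E\|F_n(t)\|^2_{H^{-6}}\le B\mu_*$.

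The pointwise bound follows from \eqref{e:ros}, except for the term $\sum_i\JJ_iZ$. For this term, H\"older's inequality and the Mecke formula give
$$\E\Big|\sum_i\JJ_iZ\Big|^p\le\int\E\Big[\Big(k_i+\sum_jk_j\Big)^{p-1}\JJ_i|Z|^p\Big]\Lambda(\dif i)\le C_pB^p .$$

Each Fourier coefficient of $F_2(t)$ has second moment at most $\int\|\HH_i1(t)\|_1^2\,\Lambda(\dif i)\le B\mu_*$. For $F_3$, write
$$F_3=I_2\big((i,j)\mapsto\HH_iz_j\big)+\int(\JJ_iZ-k_iZ)\,\Lambda(\dif i).$$
Apply the Cauchy--Schwarz inequality for the positive kernel of $\HH_i$. Each Fourier coefficient of the first term then has second moment at most
$$2\int\|\HH_i1(t)\|_1^2\,\Lambda(\dif i)\cdot\sup_{t',x'}\int z_j(t',x')^2\,\Lambda(\dif j)\le B\mu_* .$$

The second term is present only for $d=2$. It equals
$$\iint J(t,t',x')\big(Z(t',x-x')-Z(t,x)\big)\,\dif x'\,\dif t'$$
for a deterministic kernel $J\ge0$ supported in $0\le t-t'\le2\e$. The upper bound on $\mathcal K_i$ shows that $J(t,t',x')\le J_0(t,t')p_{t-t'}(x')$, where
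$$\int J_0(t,t')\,\dif t'\le3\int\nu_\e(\dif r)\iint y^2\,\dif x\,\dif u\le C\la .$$
In particular $\iint J\,|x'|\le C\la\sqrt\e$.

The Fourier coefficient $\hat z(u,k)$ of a tail is at most $C\mu$ in modulus. It has one jump, at $u=\tau$. Afterwards its derivative is at most $C\mu(|k|^2+A^2)$, by \eqref{e:w}. Hence
$$\E|\hat Z(t,k)|^2\le C,\qquad\E|\hat Z(t,k)-\hat Z(t',k)|^2\le B(1+|k|^4)|t-t'| .$$
So the $k$-th Fourier coefficient of the second term has second moment at most $B(1+|k|^4)\e$. Summing against $(1+|k|^2)^{-6}$ proves the claim.

\emph{Step 4. The renormalisation constant.} We show that $b_\e-a_\e\to\gamma$ in $L^{40}(0,T)$. By Lemma \ref{l:spike}(a) and (b), for each $u>0$,
$$\int\|z(u)\|_2^2\,\nu_\e(\dif r)\to\theta p_{2u}(0),$$
and the left side is at most $Cu^{-d/2}$. For $d=1$ the assertion follows by dominated convergence.

Let $d=2$. The function $\int k_i\,\dif\Lambda$ is $O(\la)$, and it is constant for $t\ge2\e$. So the same argument gives
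$$b_\e(t)-b_\e(1)\to3\theta\int_1^tp_{2u}(0)\,\dif u\quad\text{in }L^{40}(0,T).$$
During the life of the core, $1-\mathcal K_i1$ is a translate of $\psi$. Afterwards the mass of $\mathcal K_i1$ is constant. Thus the space-time integral of $k_i$ is $3\int_0^\tau\!\int w^2\psi$, and
$$b_\e(1)-\int\beta_\e\,\dif\nu_\e=3\int\nu_\e(\dif r)\int_\tau^1\!\!\int w^2(1-\psi)\,\dif x\,\dif u .$$
By Lemma \ref{l:spike}(e), $0\le1-\psi\le C\la\mu^2/(u+\e^2)$. The right side is therefore at most
$$C\la\int\frac{\mu^4}{\tau}\,\dif\nu_\e\le C\la A\e\to0 .$$
The assertion now follows from (A3).

Inserting \eqref{e:wick} and Steps 3 and 4 into \eqref{e:model2} proves the proposition. \qed

\section{The proofs of Theorems \ref{t:main} and \ref{t:erg}}

We keep the reduction of Section \ref{s:red}. Put $K=\la^{1/10}$ if $d=1$, and $K=\la^4$ if $d=2$. Random variables $\zeta_\e$ are called \emph{negligible} if $\la^{2(d-1)}\zeta_\e\to0$ in probability. For a function $q$, write $\bZ^\e[q]=\bZ^\e-(0,0,q)$.

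\subsection{An approximate solution}

\begin{lemma}\label{l:res}
There are bounded random fields $\bar G,\bar R\ge0$, depending only on the noise, with the following properties. The norm $\|\bar R\|_{L^1([0,T]\times\T^d)}$ is negligible, and so is $\|\bar G_t\|_1$ for each $t$.

Let $q$ be bounded, and let $Y$ solve \eqref{e:Y} for the triple $\bZ^\e[q]$. Suppose that
\begin{equation}\label{e:Ybd}
|Y|\le K^2,\qquad|Y(t,x)-Y(t',x')|\le K^5\big(|t-t'|^{1/4}+|x-x'|^{1/2}\big).
\end{equation}
Put
$$Y_i=Y(t_i,x_i),\qquad\xi_i=-\GG_i(Y_i+Z),\qquad G=\sum_i(y_i+\xi_i),\qquad\hat X=Y+Z+G.$$
Then $|G|\le\bar G$, and
\begin{equation}\label{e:res}
(\partial_t-\Delta)\hat X-a_\e\hat X+\hat X^3=\Xi+q+R,\qquad|R|\le\bar R .
\end{equation}
\end{lemma}

\begin{proof}
Let $U=Y+Z$. By \eqref{e:model}, equation \eqref{e:Y} reads
$$(\partial_t-\Delta)Y=a_\e U-U^3+S_3-Y\sum_ik_i-\sum_i\JJ_iZ-\eta_\e+q .$$
Moreover, $Z+\sum_iy_i=\sum_iw_i-\bar z$ and $\sum_iw_i^3=S_3+\sum_iy_i^3$. Using \eqref{e:w} and \eqref{e:G}, we obtain \eqref{e:res} with
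$$R=R_1+R_2-a_\e G+\Big(\int m_\e\,\dif\nu_\e-\bar z'\Big).$$
For $d=1$, we have $R_1=(U+G)^3-U^3-\sum_iy_i^3$ and $R_2=0$. For $d=2$,
$$R_1=(U+G)^3-U^3-\sum_iy_i^3-3\sum_iy_i^2(U+\xi_i),\qquad R_2=\sum_i(k_i-3y_i^2)(Y_i-Y).$$
Since $\bar z'(t)=\int m_\e(r,t)\one_{\{t>\tau\}}\,\nu_\e(\dif r)$, the last term of $R$ is negligible in $L^1$ by Lemma \ref{l:spike}(c).

Set $\bar U=K^2+|Z|$, $u_i=\GG_i\bar U$, $e_i=|y_i|+u_i$ and $\bar G=\sum_ie_i$. Then $|U|\le\bar U$, $|\xi_i|\le u_i$ and $|G|\le\bar G$. Expanding the cube gives
\begin{equation}\label{e:R1}
|R_1|\le3\bar U^2\sum_ie_i+3\bar U\sum_{i\ne j}e_ie_j+3\sum_{i\ne j}e_i^2e_j+\sum_{i,j,j'\text{ distinct}}e_ie_je_{j'}+\sum_i\delta_i ,
\end{equation}
where
$$\delta_i=\begin{cases}3\bar Uy_i^2,&d=1,\\ 6\bar U|y_i|u_i+3\bar Uu_i^2+3|y_i|u_i^2+u_i^3,&d=2.\end{cases}$$
For $d=2$, the terms $3Uy_i^2$ and $3y_i^2\xi_i$ have cancelled; this is the purpose of $\xi_i$.

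We estimate the expectation of the right side of \eqref{e:R1} at a fixed point $(t,x)$ by the Mecke formula. Adding a point $i$ with $y_i(t,x)\ne0$ does not change $Z(t,x)$. Also $\E\bar U^2\le CK^4$, by \eqref{e:Zmom}.

If $d=1$, Lemma \ref{l:spike}(d) gives $\int(|y_i|+y_i^2)\,\dif\Lambda\le C\la^{-1/2}$. So the expectation is at most $CK^4\la^{-1/2}=C\la^{-1/10}$, and $\E\bar G\le C\la^{-1/2}$.

Let $d=2$. Lemma \ref{l:spike}(e) and \eqref{e:gk} give
$$\int|y_i|\,\dif\Lambda\le\frac CA,\qquad\int y_i^2\,\dif\Lambda\le C\la,\qquad\int(1+|y_i|)g_i\,\dif\Lambda\le C\la^2\e .$$
Expand \eqref{e:R1} in the quantities $|y_i|$ and $u_i$. The terms without a factor $u_i$ have expectation at most $C(K^4+\la)/A\le C\la^{-14}$.

Consider a term that contains a factor $u_i$. Adding at most three points changes $Z$ by at most $CA$. After this addition, Minkowski's inequality gives $\|u_i(t,x)\|_{L^p(\Omega)}\le C_pB\,g_i(t,x)$, and we recall that $g_i\le1$. The index $i$ of this factor carries at most one power of $|y_i|$, so its integral is at most $B\e$. The integral over each other index is at most $B$. Hence the term has expectation at most $B\e$. In the same way,
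$$(1+|a_\e|)\,\E\bar G\le C\la/A+B\e .$$

Finally, \eqref{e:Ybd} gives
$$|R_2|\le K^5\sum_i(k_i+3y_i^2)\big(|t-t_i|^{1/4}+|x-x_i|^{1/2}\big).$$
The summands vanish for $t-t_i>2\e$. By \eqref{e:gk} and Lemmas \ref{l:point} and \ref{l:spike}(e), the right side has expectation at most $CK^5\la\e^{1/4}$.

We take for $\bar R$ the sum of the upper bounds above for the four terms of $R$.
\end{proof}

\subsection{Subsolutions and supersolutions}
A direct use of Gronwall's lemma would lose the factor $e^{a_\e T}$, which is a power of $1/\e$ when $d=2$. To avoid this, we let the error evolve only until the heat flow has made it uniformly small. We then pass it to the remainder equation as a source.

\begin{proposition}\label{p:sand}
Let $f^\pm$ be deterministic, possibly depending on $\e$, with $\|f^\pm\|_{\CC^{1/2}}\le K$. Let $e_0\ge0$ be a random continuous function such that $\|e_0\|_1$ is negligible. Then there are random fields $q,\EE\ge0$ such that $\|q\|_\infty\to0$ in probability, $\sup_t\|\EE_t\|_1$ is negligible, and the following holds with probability tending to one.

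Let $Y^\pm$ solve \eqref{e:Y} for $\bZ^\e[\pm q]$ with $Y^\pm_0=f^\pm$. Then every solution $X$ of \eqref{e:red} with $f^--e_0\le X_0\le f^++e_0$ satisfies
$$Y^-+Z-\bar G-\EE\le X\le Y^++Z+\bar G+\EE\qquad\text{on }[0,T]\times\T^d .$$
\end{proposition}

\begin{proof}
Let $t_*=\la^{1-d}$, so that $|a_\e|t_*\le C$. Define
$$\EE_t=\chi\Big(\frac t{t_*}\Big)e^{a_\e t}P_te_0+\int_0^t\chi\Big(\frac{t-s}{t_*}\Big)e^{a_\e(t-s)}P_{t-s}\bar R_s\,\dif s .$$
Let $q$ be given by the same formula, with $\chi$ replaced by $t_*^{-1}\one_{(1,2)}$. Then
$$(\partial_t-\Delta-a_\e)\EE=\bar R-q,\qquad\EE_0=e_0 .$$
Since $\|P_t\|_{L^1\to L^\infty}\le Ct_*^{-d/2}$ for $t\ge t_*$, and $t_*^{-1-d/2}=\la^{2(d-1)}$, we have
$$\sup_t\|\EE_t\|_1+\la^{-2(d-1)}\|q\|_\infty\le C\big(\|e_0\|_1+\|\bar R\|_{L^1}\big).$$
This gives the stated bounds on $q$ and $\EE$.

By Proposition \ref{p:model}, the norms $\|\bZ^\e[\pm q]\|_{\MM_T}$ are tight. Since $K\to\infty$, Lemma \ref{l:Y} shows that $Y^\pm$ satisfy \eqref{e:Ybd} with probability tending to one. On that event, let $\hat X$ be built from $Y^+$ as in Lemma \ref{l:res}, and put $\bar X=\hat X+\EE$. As $\EE\ge0$,
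$$(\partial_t-\Delta)\bar X-a_\e\bar X+\bar X^3\ge\Xi+q+R+(\bar R-q)\ge\Xi .$$
The jumps of $X$ and $\bar X$ cancel. So $X-\bar X$ is continuous, is nonpositive at time $0$, and is a subsolution of a linear heat equation with a bounded potential. Therefore $X\le\bar X\le Y^++Z+\bar G+\EE$. The lower bound is proved in the same way.
\end{proof}

\subsection{The proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $T\ge\max_jT_j$. Apply Proposition \ref{p:sand} with $f^\pm=\varphi$ and $e_0=0$. Let $Y$ solve \eqref{e:Y} for $\bZ^\e$ with $Y_0=\varphi$. By Lemma \ref{l:Y}(c), $\|Y^\pm-Y\|_\infty\to0$ in probability. Hence
$$\|X^{\e,\varphi}_{T_j}-Z_{T_j}-Y_{T_j}\|_1\to0\quad\text{in probability}.$$
The space $L^1$ embeds continuously in $H^{-2}$. The theorem follows from Proposition \ref{p:model}, Lemma \ref{l:Y}(c) and the continuous mapping theorem.
\end{proof}

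\begin{proof}[Proof of Theorem \ref{t:erg}]
We make the reduction of Section \ref{s:red} on the interval $[0,T+1]$. Its error is uniform in $\varphi$.

\emph{Step 1. A bound at time one.} By \eqref{e:cdi}, for small $\e$ and all $\varphi$,
$$|X_1^{\e,\varphi}|\le K+e_0,\qquad e_0:=\big(|X_1^{\e,0}|-3K/4\big)_+ .$$
Apply Proposition \ref{p:sand} and Lemma \ref{l:Y}(a) to $X^{\e,0}$. With probability tending to one, we get at time $1$
$$e_0\le(|Z|-K/2)_++\bar G+\EE .$$
By \eqref{e:Zmom}, $\E(|Z|-K/2)_+\le C\la^{d-1}/K$. So $\|e_0\|_1$ is negligible.

\emph{Step 2. Two solutions that enclose all others.} Shift the origin of time to $1$. Apply Proposition \ref{p:sand} on $[0,T]$ with $f^\pm=\pm K$ and the function $e_0$ of Step 1. Fix $\delta>0$. By Lemma \ref{l:Y}(a) on $[0,1]$, there is $M$, independent of $T$, such that
$$\limsup_{\e\to0}\PP\big(\|Y_1^+\|_\infty\vee\|Y_1^-\|_\infty>M\big)\le\delta .$$
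Let $\tilde Y^\pm$ solve \eqref{e:Y} for $\bZ^\e[\pm q]$ on $[1,T]$, with $\tilde Y_1^\pm=\pm M$. By comparison, $\tilde Y^-\le\tilde Y^+$. Outside the event above, also $\tilde Y^-\le Y^-$ and $Y^+\le\tilde Y^+$. Thus, with probability at least $1-\delta-o(1)$, we have for all $\varphi$
$$\|X^{\e,\varphi}_{T+1}-(Z_T+\tilde Y_T^+)\|_1\le\int(\tilde Y_T^+-\tilde Y_T^-)\,\dif x+\|\bar G_T+\EE_T\|_1 .$$

By Proposition \ref{p:model} and Lemma \ref{l:Y}(c), the pair $Z_T+\tilde Y_T^\pm$ converges in law to a pair $\Phi_T^\pm$ with $\Phi_T^-\le\Phi_T^+$. By Theorem \ref{t:known}, $\Phi^\pm$ are $\Phi^4_d$ processes started at time $1$ from $O_1\pm M$. Therefore
\begin{multline}\label{e:last}
\limsup_{\e\to0}\ \sup_\varphi\mathbf d\big(P^\e_{T+1}(\varphi,\cdot),\Pi\big)\\
\le2\delta+C\,\E\big[1\wedge\langle\Phi_T^+-\Phi_T^-,1\rangle\big]+\mathbf d\big({\rm Law}(\Phi_T^+),\Pi\big),
\end{multline}
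where $C$ does not depend on $T$.

\emph{Step 3. Long times.} As $T\to\infty$, the laws of both $\Phi_T^+$ and $\Phi_T^-$ converge to $\Pi$. The nonnegative variable
$$\arctan\langle\Phi_T^+,1\rangle-\arctan\langle\Phi_T^-,1\rangle$$
then has expectation tending to zero. Since $\langle\Phi_T^\pm,1\rangle$ are tight, $\langle\Phi_T^+-\Phi_T^-,1\rangle\to0$ in probability. So the right side of \eqref{e:last} is less than $3\delta$ for some $T$.

By the Markov property, $\sup_\varphi\mathbf d(P_t^\e(\varphi,\cdot),\Pi)$ is nonincreasing in $t$. This proves the first assertion. The second follows by integrating in $\varphi$ against $\Pi_\e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:stable}]
In each case (A2) holds for large $N$.

(a) For $d=1$, Lemma \ref{l:spike}(a) and dominated convergence give
$$\theta_\e\le C\int(r^2\wedge\la^{-1})\,\nu(\dif r)\to0$$
for any fixed L\'evy measure $\nu$. For $d=2$, we have $\theta_\e\le C\e^{2-\alpha}$, and \eqref{e:beta} shows that $a_\e=a$ satisfies (A3). Now apply Theorem \ref{t:main} with $\theta=0$.

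(b) Use \eqref{e:mass} and the identity
$$\int_\R\frac{r^2}{1+br^2}\,|r|^{-1-\alpha}\,\dif r=\frac{\pi\,b^{\alpha/2-1}}{\sin(\pi\alpha/2)},\qquad b>0,$$
with $b=(1+o(1))\la/(\sqrt3\,\pi)$.

(c) The substitution $r=\e\zeta$ gives
$$\theta_\e=\sigma^\alpha\int_\R\big(m_\e(\e\zeta)/\e\big)^2|\zeta|^{-1-\alpha}\,\dif\zeta .$$
By \eqref{e:per} and the Gaussian bound on $V_\zeta$, we have $m_\e(\e\zeta,\e)/\e\to\bar m(\zeta)$. By \eqref{e:loss}, the mass lost after time $\e$ is $O(\e^2)$. Hence $m_\e(\e\zeta)/\e\to\bar m(\zeta)$. By Lemma \ref{l:spike}(a), $|m_\e(\e\zeta)|/\e$ is comparable to $|\zeta|\wedge1$. Dominated convergence gives (A1) with $0<\theta<\infty$.
\end{proof}

\end{document}
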